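\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\SoV}{\mathrm{SoV}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
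\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Separation of Variables map for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to extend the Separation of Variables theorem of Dinh and Teschner from $SL_2(\bC)$ to every reductive group. We map the cotangent bundle of the moduli space of bundles with a Borel reduction on a curve $X$ to a product of symmetric powers of $T^*X$ and of $T^*X\times T^*\bC$. The map is generically \'etale and preserves the Liouville forms, and we compute its degree. The method applies to any structure group with an open coadjoint orbit. For bundles of rank $n$ with a subbundle of any rank prime to $n$, it gives a symplectic map of degree $n^{2g}$ to a symmetric power of $T^*X$.
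\end{abstract}

\tableofcontents

\section{Introduction}

Dinh and Teschner \cite{DT} described the cotangent bundle of the moduli space of rank-2 bundles with a line subbundle by configurations of points in the cotangent bundle of the curve. We prove the corresponding theorem for every reductive group, and identify the property of the structure group on which such a description depends.

Throughout, $X$ is a compact connected Riemann surface of genus $g$ with canonical bundle $K$. We write $Y^{[m]}$ for the $m$-th symmetric product of a variety $Y$.

\subsection{The theorem in rank two}

Let $g\ge2$ and let $\Lambda$ be a line bundle with $\deg\Lambda>2d$. Let $\cN_{\Lambda,d}$ be the space of non-split extensions $0\to L\to E\to L^{-1}\Lambda\to0$ with $\deg L=d$, up to scaling. A cotangent vector is given locally by the lower-triangular part $(\phi_0,\phi_+)$ of a Higgs field $\big(\begin{smallmatrix}\phi_0&\phi_-\\ \phi_+&-\phi_0\end{smallmatrix}\big)$. The zeros $u$ of $\phi_+$ and the values $\phi_0(u)$ define a rational map
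\begin{equation}\label{DTmap}
\SoV:T^*\cN_{\Lambda,d}\dashrightarrow (T^*X)^{[m]},\qquad m=2g-2+\deg\Lambda-2d .
\end{equation}
By \cite[Theorem 1.1]{DT}, this map is generically \'etale of degree $2^{2g}$ and symplectic. A line subbundle of $E$ is a reduction of $E$ to a Borel subgroup, so the source of \eqref{DTmap} has an analogue for every reductive group.

\subsection{Moduli of bundles with a Borel reduction}\label{ss-borel}

Let $G$ be a connected complex reductive group, $B=TN$ a Borel subgroup, and $w_0$ the longest element of the Weyl group. Let $T'\subset T$ be the subtorus whose Lie algebra is the $(-1)$-eigenspace of $w_0$. Put
\[
H=T'N,\qquad A=B/H .
\]
Fix an $A$-bundle $\Lambda$ and a degree $d\in X_*(T)$ lifting $\deg\Lambda$. Let $\cN_{\Lambda,d}$ be the stack of $B$-bundles $P$ of degree $d$ with an isomorphism $P/H\cong\Lambda$ and with finite automorphism group. A cotangent vector at $P$ is a section $\xi\in H^0(\fh_P^*\otimes K)$.

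For $G=GL_2$ the bundle $\Lambda$ is the determinant, and the coarse space of $\cN_{\Lambda,d}$ is the space above. If $w_0=-1$, then $A$ is trivial and $\cN_{\Lambda,d}$ is open in $\Bun_B$. We let $\Lambda$ vary in Corollary \ref{cor-vary}.

The numerical data come from Kostant's cascade $\cB$. This set of positive roots is obtained by taking the highest root of each simple factor and repeating with the roots orthogonal to those already chosen. Let $I$ be the set of orbits of $-w_0$ on the simple roots. For $i\in I$ pick $\alpha_i\in i$, and let $\rho_i$ be the sum of the fundamental weights attached to the members of $i$. Define
\begin{equation}\label{numerics}
a_i=\begin{cases}2&\text{if }\rho_i\in\bZ\cB,\\ 1&\text{otherwise,}\end{cases}
\qquad \chi_i=\frac{2\rho_i}{a_i},\qquad
m_i=\Big\langle\chi_i,\ (g-1)\sum_{\beta\in\cB}\beta^\vee-d\Big\rangle ,
\end{equation}
and let
\begin{equation}\label{Gamma}
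\Gamma=\{t\in T'\mid \beta(t)=1\text{ for all }\beta\in\cB\}.
\end{equation}
This is an elementary abelian $2$-group. The ring $S(\fn)^N$ has generators $f_i$ of weights $\chi_i$, and $f_i(\xi)$ is a section of a line bundle of degree $m_i$. These sections take the place of $\phi_+$.

\subsection{The Separation of Variables maps}

Our main result is the following theorem. Its proof is completed in Section \ref{s-main}.

\begin{theorem}\label{thm-main}
Let $G$ be any connected reductive group. Suppose that $g\ge2$ and that $\pair{\alpha}{d}<0$ for all simple roots $\alpha$.
\begin{itemize}
\item[(i)] The stack $\cN_{\Lambda,d}$ is non-empty and irreducible. The jets of $\xi$ at the zeros of the sections $f_i(\xi)$ define a rational map
\[
\SoV:T^*\cN_{\Lambda,d}\dashrightarrow\prod_{a_i=1}(T^*X)^{[m_i]}\times\prod_{a_i=2}(T^*X\times T^*\bC)^{[m_i]} .
\]
\item[(ii)] This map is generically \'etale, and the number of isomorphism classes in a general fibre is
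\[
|\Gamma|^{2g-1}\,|\Gamma\cap Z(G)|\,\prod_{i\in I}|\alpha_i(\Gamma)|^{m_i}.
\]
\item[(iii)] It pulls back the Liouville form $\sum v\,du+\sum p\,dq$ of the target to the Liouville form of $T^*\cN_{\Lambda,d}$. In particular, it is a local symplectomorphism at a general point.
\end{itemize}
\end{theorem}

The components with $a_i=1$ are canonical. Those with $a_i=2$ depend on the choice of a rational function on $X$, a rational trivialisation of $\Lambda$, and a coordinate $q$ on a rational curve.

For $G=GL_2$ we recover \eqref{DTmap}. For $G=Sp_{2n}$, a $B$-bundle is a symplectic bundle with an isotropic flag $F_1\subset\dots\subset F_n$. Here all $a_j$ equal $1$, the target is $\prod_j(T^*X)^{[m_j]}$ with $m_j=j(2g-2)-2\deg F_j$, and the degree is $2^{n(2g-1)+1+m_1+\dots+m_{n-1}}$.

The same method treats subbundles of higher rank. For $0<k<n$ and a line bundle $\Lambda$, let $\cN^{k,n}_{\Lambda,d}$ be the stack of bundles $E$ of rank $n$ and determinant $\Lambda$ with a subbundle $F$ of rank $k$ and degree $d$, such that only scalar endomorphisms of $E$ preserve $F$.

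\begin{theorem}\label{thm-sub}
Suppose that $g\ge3$ and $s=k\deg\Lambda-nd>0$.
\begin{itemize}
\item[(i)] If $\gcd(k,n)=1$, there is a canonical rational map
\[
\SoV:T^*\cN^{k,n}_{\Lambda,d}\dashrightarrow (T^*X)^{[m]},\qquad m=(n^2-k(n-k)-1)(g-1)+s .
\]
It is generically \'etale of degree $n^{2g}$ and preserves the Liouville forms.
\item[(ii)] If $\gcd(k,n)>1$, a general point of $T^*\cN^{k,n}_{\Lambda,d}$ has a non-zero first-order deformation which is trivial locally on $X$. Thus local invariants, such as the zeros and jets used above, cannot give an \'etale map.
\end{itemize}
\end{theorem}

Both constructions are cases of Theorem \ref{thm-frob}, which holds in every genus for every connected linear algebraic group with an open coadjoint orbit. Such groups are called \emph{Frobenius}. For these groups a pair $(P,\xi)$ has no local moduli where $\xi$ lies in the open orbit, and the Liouville form is a sum of residues at the finitely many remaining points.

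\subsection{Relation to earlier work}

Separation of Variables in this form goes back to Sklyanin \cite{Sk}. It was developed for Hitchin systems by Hurtubise \cite{Hu}, Gorsky, Nekrasov and Rubtsov \cite{GNR}, and Krichever \cite{Kr}. The construction of \cite{DT} was extended to line subbundles of rank-$n$ bundles, as a Lagrangian correspondence, by Dimakis, Dinh and Xu \cite{DDX}.

The closest result is due to Choi and Xu \cite[Theorem 1.2]{CX}. For $GL_n$ and $SL_n$ with a line subsheaf, they construct a symplectic Separation of Variables map that allows $\lambda$-connections and arbitrary collisions of points. We claim nothing new for line subbundles or, dually, hyperplane subbundles. To our knowledge, Theorem \ref{thm-main} is new for all simple groups of rank at least two, and Theorem \ref{thm-sub} is new for $2\le k\le n-2$. The arguments of \cite{DDX,CX} rest on a cyclic vector, and ours do not use one.

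Several ingredients are borrowed. The structure of $\fn^*$ is due to Kostant \cite{Ko1,Ko2} and Joseph \cite{Jo}. The Frobenius algebra $\mathrm{Lie}(T'N)$ appears in Panyushev's work \cite[Proposition 5.1]{Pa}, and the Frobenius maximal parabolics of $SL_n$ were found by Elashvili \cite{El}. For semi-invariants and principal elements of Frobenius Lie algebras, see Ooms \cite{Oo} and Gerstenhaber and Giaquinto \cite{GG}. Computing symplectic forms by residues is a standard method, see \cite{Kr}. The principle that sections lying generically in an open orbit are governed by local data is familiar from Zastava spaces \cite{FM}.

\subsection{Limits of the construction}

One might hope for a theorem valid for all parabolic subgroups, with $T^*X$ as the only local factor, and with all points lying on spectral curves. In Section \ref{ss-limits} we show that each of these three demands fails in general for maps of the kind considered here. In particular our theorems, like \cite[Theorem 1.1]{DT}, concern the symplectic structure. We do not claim that the new coordinates separate the Hitchin Hamiltonians. We also do not treat $\lambda$-connections.

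\section{Moduli spaces and Frobenius groups}

In this section we set up a framework containing both moduli problems, and collect the Lie theory that we need.

\subsection{Bundles with fixed abelian part}

Let $\widetilde H$ be a connected linear algebraic group, and let $H$ be a connected closed normal subgroup such that $A=\widetilde H/H$ is a torus. Fix an $A$-bundle $\Lambda$. Let $\Bun_\Lambda$ be the smooth stack of $\widetilde H$-bundles $P$ with an isomorphism $P/H\cong\Lambda$, and let $\cN$ be the open substack where $H^0(\fh_P)=0$. The cotangent stack $T^*\Bun_\Lambda$ classifies \emph{pairs} $(P,\xi)$ with $\xi\in H^0(\fh_P^*\otimes K)$.

Local trivialisations of $P$ are always taken compatible with a given local trivialisation of $\Lambda$. Gauge transformations therefore take values in $H$. By GAGA we may construct pairs on $X$ analytically.

\subsection{Frobenius groups}

For $\xi\in\fh^*$ consider the skew-symmetric map
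\[
M_\xi:\fh\to\fh^*,\qquad M_\xi x=\mathrm{ad}_x^*\xi=-\xi([x,\cdot\,]).
\]
The group $H$ is Frobenius exactly when the Pfaffian of $M_\xi$ is not identically zero. We assume this unless stated otherwise, and write its prime factorisation as
\[
\Pf=\prod_{i\in I}f_i^{a_i}.
\]
The matrix $\Pf\cdot M^{-1}$ has polynomial entries. Every $H$-orbit in $\Omega=\{\Pf\ne0\}$ is open, so $\Omega$ is a single orbit $H\xi_0\cong H/\Gamma$, with $\Gamma$ finite. Put $D_i=\{f_i=0\}$, and let $D_i^\circ\subset D_i$ be the set of points where the reduced hypersurface $\bigcup_jD_j$ is smooth.

Each $f_i$ is homogeneous, and $f_i(h\xi)=\chi_i(h)^{-1}f_i(\xi)$ for a character $\chi_i$ of $\widetilde H$, called its weight. In additive notation $\sum a_i\chi_i=\det\mathrm{Ad}|_\fh$. A non-zero $H$-semi-invariant polynomial has no zeros on $\Omega$, so it is a monomial in the $f_i$ up to a constant. The restrictions $\chi_i|_H$ are linearly independent, because an $H$-invariant rational function is constant. We also write $\chi_i\in\fh^*$ for the differential of $\chi_i|_H$.

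For a pair $(P,\xi)$, the expression $f_i(\xi)$ is a section of a line bundle of degree
\begin{equation}\label{mi}
m_i=(2g-2)\deg f_i-\deg P_{\chi_i}.
\end{equation}
Let $\Bun_{\Lambda,\bfm}$ be the part of $\Bun_\Lambda$ with given $\bfm=(m_i)$. We fix $\bfm$ such that it is non-empty and all $m_i\ge0$.

\paragraph{The principal element.}
For $\xi\in\Omega$ put $\hat\xi=M_\xi^{-1}\xi\in\fh$. The map $\xi\mapsto\hat\xi$ is $\widetilde H$-equivariant and homogeneous of degree zero. It defines a one-form $\eta=\pair{d\xi}{\hat\xi}$ on $\Omega$.

\begin{lemma}\label{lem-eta}
Let $\xi\in\Omega$, and regard $d\log f_i$ at $\xi$ as an element of $\fh$.
\begin{itemize}
\item[(a)] $\pair{M_\xi x}{\hat\xi}=-\pair{\xi}{x}$ for $x\in\fh$, and $\pair{\xi}{\hat\xi}=0$.
\item[(b)] $d\eta(t_1,t_2)=-\pair{t_1}{M_\xi^{-1}t_2}$ for $t_1,t_2\in\fh^*$.
\item[(c)] All $f_j$ are invariant under the translations $\xi\mapsto\xi+c\chi_i$, $c\in\bC$. The principal element of $\xi+c\chi_i$ is $\hat\xi+c\,d\log f_i$, and $\pair{\chi_i}{\hat\xi}=-\deg f_i$.
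\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the skew-symmetry of $M_\xi$. By (a), the pull-back of $\eta$ under $h\mapsto h\xi$ is $-\pair{\xi}{h^{-1}dh}$. The Maurer--Cartan equation gives $d\eta(M_\xi x,M_\xi y)=\xi([x,y])$, which is (b).

Since $\chi_i$ vanishes on $[\fh,\fh]$, we have $M_{\xi+c\chi_i}=M_\xi$. Hence $\Pf(\xi+c\chi_i)$ has degree zero in $c$, and so has each of its factors. Semi-invariance says that $\pair{M_\xi x}{d\log f_i}=-\chi_i(x)$, that is, $M_\xi\,d\log f_i=\chi_i$. This gives the formula for the principal element. The last identity follows from (a) and Euler's formula.
\end{proof}

\subsection{Borel and maximal parabolic subgroups}

We use the following results of Kostant and Joseph, as stated in \cite[Theorems 1, 2, 4, 7, 8 and (2.10)]{Ko2}.
\begin{itemize}
\item[(K1)] The roots in $\cB$ are pairwise strongly orthogonal, and $w_0=\prod_{\beta\in\cB}s_\beta$.
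\item[(K2)] Consider the elements of $\fn^*$ which are non-zero on each $\fg_\beta$, $\beta\in\cB$, and zero on the other root spaces. They lie in distinct $N$-orbits, and each has stabiliser $\exp\bigoplus_{\beta\in\cB}\fg_\beta$ in $N$.
\item[(K3)] $S(\fn)^N$ is a polynomial ring on $|\cB|$ irreducible $T$-eigenvectors with linearly independent weights. The weights of $S(\fn)^N$ are exactly the dominant elements of $\bZ\cB$. An eigenvector of weight $\sum b_\beta\beta$ has degree $\sum b_\beta$.
\end{itemize}

\begin{proposition}\label{prop-borel}
Let $\widetilde H=B$ and $H=T'N$. Then $H$ is Frobenius, the stabiliser $\Gamma$ is the elementary abelian $2$-group \eqref{Gamma}, and $I,a_i,\chi_i,m_i$ are as in Section \ref{ss-borel}.
\end{proposition}

\begin{proof}
By (K1), the torus $T'$ is generated by the coroots $\beta^\vee$, $\beta\in\cB$. For $t=\prod\beta^\vee(t_\beta)$ we have $\beta(t)=t_\beta^2$. So \eqref{Gamma} is a finite group of exponent at most two.

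Take $\xi_0$ as in (K2), extended by zero on $\ft'$. If $tn\in H$ fixes $\xi_0$, then (K2) shows that $t$ lies in \eqref{Gamma} and $n=\exp\sum y_\beta$ with $y_\beta\in\fg_\beta$. For $x\in\ft'$ we then have $0=\pair{n\xi_0}{x}=\sum\beta(x)\xi_0(y_\beta)$, so $n=1$. Hence the stabiliser is \eqref{Gamma} and the orbit is open.

The generators in (K3) are among the $f_i$. There are no others, since the $\chi_i|_H$ are independent and $\dim T'=|\cB|$. The real span of $\cB$ is the $(-1)$-eigenspace of $w_0$, and its dominant cone is simplicial with rays spanned by the $\rho_i$. By (K3), $\chi_i$ is therefore the least positive multiple of $\rho_i$ in $\bZ\cB$. This multiple is an integer, and
\[
2\rho_i=\rho_i-w_0\rho_i=\sum_{\beta\in\cB}\pair{\rho_i}{\beta^\vee}\beta\in\bZ\cB .
\]
So $\chi_i=\rho_i$ if $\rho_i\in\bZ\cB$, and $\chi_i=2\rho_i$ otherwise. The relation $\sum a_i\chi_i=2\rho=\sum2\rho_i$ determines $a_i$. The formula for $m_i$ follows from \eqref{mi} and (K3).
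\end{proof}

Now let $\widetilde H\subset GL_n$ be the stabiliser of $\bC^k\subset\bC^n$, and $H=\widetilde H\cap SL_n$. By Elashvili's theorem \cite{El} (see also \cite{DK}), $H$ is Frobenius if and only if $\gcd(k,n)=1$.

\begin{proposition}\label{prop-par}
If $\gcd(k,n)=1$, then $\Gamma=\mu_n$ is the centre of $SL_n$ and $\Pf$ is irreducible.
\end{proposition}

\begin{proof}
The trace form gives $\fh^*=\mathfrak{sl}_n/\mathfrak u$, where $\mathfrak u$ is the nilradical of $\fh$. An element $h\in\widetilde H$ fixes the class of $\phi$ if and only if $h\phi-\phi h\in\mathfrak u$. This condition is linear in $h$, so stabilisers in $\widetilde H$ are connected. On $\Omega$ they have dimension one, hence consist of the scalars. Thus $\Gamma=\mu_n$.

Since $k$ and $n-k$ are coprime, the characters of $\widetilde H$ trivial on the scalars are the powers of $(\det_{\bC^k})^{n-k}(\det_{\bC^n/\bC^k})^{-k}=\det\mathrm{Ad}|_\fh$. By independence there is only one $\chi_i$, and $a_i\chi_i=\det\mathrm{Ad}|_\fh$ forces $a_i=1$.
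\end{proof}

\section{Symplectic structure and Darboux coordinates}

Let $\cZ\subset T^*\Bun_{\Lambda,\bfm}$ be the open substack where $\Pf(\xi)$ is not identically zero on $X$. We first write its Liouville form as a sum of residues, and then analyse a single residue.

\subsection{Tangent spaces and the Liouville form}

On $\cZ$ there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\fh_P\xrightarrow{\ M_\xi\ }\fh_P^*\otimes K\longrightarrow\cT\longrightarrow0,
\end{equation}
where $\cT$ is a torsion sheaf of length $2\sum a_im_i$. Deformations of $(P,\xi)$ are governed by the complex $[\fh_P\to\fh_P^*\otimes K]$ in degrees $0$ and $1$, see \cite{BR}. By \eqref{ses}, its only non-zero hypercohomology group is $\mathbb H^1=H^0(\cT)$. Hence $\cZ$ is a smooth Deligne--Mumford stack of dimension $2\sum a_im_i$ with tangent space $H^0(\cT)$. The tangent vector of a family is the class of the variation $\delta\xi$, computed in any trivialisation near the zeros of $\Pf(\xi)$.

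The Liouville form $\vartheta$ pairs $\xi$ with the image of a tangent vector in $H^1(\fh_P)$. Its overall sign depends on the sign chosen for Serre duality, which we fix by the next formula.

\begin{proposition}\label{prop-res}
On $\cZ$ we have
\begin{equation}\label{res}
\vartheta(\delta\xi)=-\sum_u\Res_u\pair{\delta\xi}{\hat\xi},\qquad
d\vartheta(\delta_1\xi,\delta_2\xi)=\sum_u\Res_u\pair{\delta_1\xi}{M_\xi^{-1}\delta_2\xi},
\end{equation}
where $u$ runs over the zeros of $\Pf(\xi)$. Each summand of $d\vartheta$ is non-degenerate on $\cT_u$.
\end{proposition}

\begin{proof}
Cover $X$ by small discs around the zeros and by the complement of the zeros. The map $H^0(\cT)\to H^1(\fh_P)$ is the connecting map of \eqref{ses}. Up to the sign convention, it sends $\delta\xi$ to the \v Cech cocycle $M_\xi^{-1}\delta\xi$ on the punctured discs. So $\vartheta(\delta\xi)=\sum\Res\pair{\xi}{M_\xi^{-1}\delta\xi}$, and skew-symmetry gives the first formula.

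In a family, write this formula as a sum of integrals over the fixed boundaries of the discs. Differentiating under the integral and using Lemma \ref{lem-eta}(b) gives the second formula. Finally, suppose that the residue at $u$ vanishes for all holomorphic $\delta_1\xi$. Then $M_\xi^{-1}\delta_2\xi$ is holomorphic, so $\delta_2\xi$ is zero in $\cT_u$.
\end{proof}

\subsection{Germs at a simple zero}

A holomorphic germ $\zeta:(\bC,0)\to\fh^*$ is \emph{of type $i$} if $f_i(\zeta)$ has a simple zero at $0$ and $f_j(\zeta(0))\ne0$ for $j\ne i$. Write $a=a_i$. The $a$-jets of such germs form the smooth irreducible variety
\[
J_i=\{\zeta_0+\zeta_1z+\dots+\zeta_az^a\mid \zeta_0\in D_i^\circ,\ \pair{\zeta_1}{df_i(\zeta_0)}\ne0\}.
\]
The connected group $H_i=H(\bC[z]/z^{a+1})$ acts on $J_i$. By Lemma \ref{lem-eta}(c), so do the translations by $\bC\chi_i$, and the two actions commute.

\begin{lemma}\label{lem-det}
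Two germs of type $i$ with the same $a$-jet are gauge equivalent, by a transformation depending holomorphically on any parameters. Every $H_i$-orbit in $J_i$ has codimension $2a-1$.
\end{lemma}

\begin{proof}
We use Moser's homotopy method. Let $\zeta^t=\zeta+t\epsilon$, $0\le t\le1$, where $\epsilon$ is divisible by $z^{a+1}$. The function $\Pf(\zeta^t)$ vanishes to order $a$, so $x_t=M_{\zeta^t}^{-1}\epsilon$ is holomorphic. Solve $\dot h_th_t^{-1}=x_t$ with $h_0=1$. Then $h_t^{-1}\zeta^t$ is independent of $t$, so $\zeta^1=h_1\zeta$.

The cokernel of $M_\zeta$ over $\bC\{z\}$ has length $2a$ and is killed by $z^a$. Hence the orbit has codimension $2a$ in the space of all $a$-jets, in which $J_i$ has codimension one.
\end{proof}

Thus gauge classes of germs of type $i$ correspond to $H_i$-orbits in $J_i$. We define the \emph{momentum} of a germ by
\begin{equation}\label{momentum}
v(\zeta)=\Res_0\pair{\zeta'(z)}{\hat\zeta(z)}\,dz .
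\end{equation}

\begin{proposition}\label{prop-local}
The momentum is a regular function on $J_i$, and $v(\zeta+c\chi_i)=v(\zeta)+c$. There exist a dense open subset $J_i^\circ\subset J_i$ stable under $H_i$ and $\bC\chi_i$, a smooth irreducible variety $S_i$ of dimension $2a_i-2$ with a one-form $\theta_i$, and a $\bC\chi_i$-invariant morphism $\psi:J_i^\circ\to S_i$, such that:
\begin{itemize}
\item[(a)] $(v,\psi):J_i^\circ\to\bC\times S_i$ is a surjective submersion whose fibres are the $H_i$-orbits;
\item[(b)] for any family $\xi=\zeta(z-u)\,dz$, where $u$ varies and $\zeta$ has jet in $J_i^\circ$,
\begin{equation}\label{local}
-\Res_u\pair{\delta\xi}{\hat\xi}=v\,\delta u+\theta_i(\delta\psi);
\end{equation}
\item[(c)] $d\theta_i$ is non-degenerate.
\end{itemize}
\end{proposition}

\begin{proof}
For a family of germs of type $i$ put $\theta(\delta\zeta)=-\Res_0\pair{\delta\zeta}{\hat\zeta}\,dz$. A gauge transformation $h$, which may depend on the parameters, replaces $\delta\zeta$ by $h(\delta\zeta+M_\zeta x)$ with $x=h^{-1}\delta h$ holomorphic. By Lemma \ref{lem-eta}(a), this changes the integrand by a holomorphic function. So $\theta$ is unchanged. The same argument with $\partial_z$ in place of $\delta$ applies to $v$. By Lemma \ref{lem-det}, both can be computed on polynomial representatives. They define an invariant regular function $v$ on $J_i$, and an invariant regular one-form $\theta$ which vanishes along the $H_i$-orbits.

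By Lemma \ref{lem-eta}(c), translation by $c\chi_i$ adds $c\Res_0d\log f_i(\zeta)=c$ to $v$. If $c$ also varies, the translation adds
\[
-c\,\Res_0\frac{\delta f_i(\zeta)}{f_i(\zeta)}\,dz+\delta c\,\Res_0(\deg f_i)\,dz
\]
to $\theta$. This is zero, because $\delta f_i(\zeta)$ vanishes at $z=0$. Hence $J_i\cong\bC\times\{v=0\}$, and $\theta$ is pulled back from the second factor.

By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of $\{v=0\}$ has a geometric quotient $S_i$ by $H_i$. After shrinking, $S_i$ and the quotient map are smooth. Lemma \ref{lem-det} gives $\dim S_i=2a-2$, and $\theta$ descends to a form $\theta_i$. This proves (a). Part (b) follows from $\delta\xi=(\delta\zeta-\zeta'\delta u)\,dz$.

Since $\zeta'(0)$ is transverse to $D_i$, the variations $\delta\zeta-\zeta'\delta u$ span all $a$-jets, hence all of $\operatorname{coker}M_\zeta$. The computation in Proposition \ref{prop-res} now shows that $dv\wedge du+d\theta_i$ has rank $2a$. This proves (c).
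\end{proof}

\subsection{Multiplicities one and two}

\begin{proposition}\label{prop-12}
\begin{itemize}
\item[(a)] If $a_i=1$, then $J_i^\circ=J_i$ and $S_i$ is a point. There is a regular function $v_i$ on $D_i^\circ$, invariant under $\widetilde H$ and homogeneous of degree one, such that
\begin{equation}\label{vi}
f_i\,\hat\xi=v_i\,df_i\quad\text{on }D_i^\circ,\qquad v(\zeta)=v_i(\zeta(0)).
\end{equation}
\item[(b)] If $a_i=2$, then after shrinking, $S_i$ is an open subset of $T^*\bC$ and $\theta_i=p\,dq$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) All orbits in the irreducible variety $\{v=0\}$ are open, so there is only one, and $\theta=0$. The map $y=f_i\hat\xi$ is regular along $D_i^\circ$, and
\[
\theta(\delta\zeta)=-\frac{\pair{\delta\zeta_0}{y(\zeta_0)}}{\pair{\zeta_1}{df_i(\zeta_0)}},\qquad
v(\zeta)=\frac{\pair{\zeta_1}{y(\zeta_0)}}{\pair{\zeta_1}{df_i(\zeta_0)}}.
\]
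The first formula shows that $y$ is conormal to $D_i^\circ$, so $y=v_i\,df_i$. The second then gives $v=v_i(\zeta_0)$. Invariance and homogeneity follow from \eqref{vi}.

(b) The scaling $\zeta\mapsto c\zeta$ preserves $\{v=0\}$, commutes with $H_i$, and multiplies the non-zero form $\theta$ by $c$. It therefore moves the general $H_i$-orbit. So the Rosenlicht quotient of $\{v=0\}$ by $H_i\times\bC^*$ is a curve. This curve is rational by Lemma \ref{lem-rat}; let $q$ generate its function field.

Since $\pair{\zeta}{\hat\zeta}=0$, the form $\theta$ vanishes along the orbits of $H_i\times\bC^*$. Hence $\theta_i=p\,dq$, where $p$ is a rational function of weight one under scaling. The pair $(q,p)$ separates general $H_i$-orbits, so it is a birational map from $S_i$ to $\bC^2$.
\end{proof}

\begin{example}\label{ex-rank2}
For the Borel subalgebra $\langle h,e\rangle\subset\mathfrak{sl}_2$, the trace form gives $\xi(h)=2\phi_0$ and $\xi(e)=\phi_+$. Then $f=\phi_+$ and $\hat\xi=-\frac12h+(\phi_0/\phi_+)e$. By \eqref{vi} the momentum is $\phi_0$, as in \eqref{DTmap}.
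\end{example}

\paragraph{Automorphisms of germs.}
Suppose that $\Gamma$ is abelian. For $\gamma\in\Gamma$ define
\[
\sigma_\gamma:\Omega\to H,\qquad h\xi_0\mapsto h\gamma h^{-1}.
\]
The graphs of these maps are the connected components of the family of stabilisers over $\Omega$. By connectedness, each $\sigma_\gamma$ is therefore $\widetilde H$-equivariant and invariant under scaling and under the translations by $\bC\chi_i$. Let
\[
\Gamma_i=\{\gamma\in\Gamma\mid\sigma_\gamma\text{ is regular at the generic point of }D_i\}.
\]
The automorphisms of a germ $\zeta$ are those $\sigma_\gamma\circ\zeta$ which extend over $z=0$. If $\gamma\notin\Gamma_i$, then $\sigma_\gamma$ has a pole along $D_i$, as $H$ is affine. So $\zeta$ has automorphism group $\Gamma_i$ whenever $\zeta(0)$ is general in $D_i$. This property of $\zeta$ is invariant under gauge transformations and translations. We shrink $S_i$ so that it holds on all of $J_i^\circ$. No shrinking occurs when $a_i=1$.

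\section{Baker--Akhiezer data}

In this section we attach to a pair the collection of its local invariants, and reconstruct the pair from them. By Example \ref{ex-rank2}, these data generalise the Baker--Akhiezer divisors of \cite{DT}.

\subsection{Definition}

Choose a dense Zariski open subset $X^\circ\subset X$, a regular function $z$ on it with $dz$ nowhere zero, and a trivialisation of $\Lambda$ over it. Put
\[
Y_i=T^*X\quad\text{if }a_i=1,\qquad Y_i=T^*X^\circ\times S_i\quad\text{if }a_i>1 .
\]
Let $Y^\circ\subset\prod_iY_i^{[m_i]}$ be the set of configurations whose $\sum m_i$ base points in $X$ are distinct. It is smooth and irreducible of dimension $2\sum a_im_i$. The sum $\vartheta_Y$ of the forms $v\,du+\theta_i$ over all points is a one-form on $Y^\circ$, and $d\vartheta_Y$ is symplectic.

Let $\cZ^\circ\subset\cZ$ be the open substack defined by two conditions. First, $\prod_if_i(\xi)$ has only simple zeros. Second, if $a_i>1$, then each zero $u$ of $f_i(\xi)$ lies in $X^\circ$, and there $\xi=\zeta(z-z(u))\,dz$ with the jet of $\zeta$ in $J_i^\circ$.

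To a zero $u$ of $f_i(\xi)$ we attach the point $v_i(\xi(u))\in T_u^*X$ if $a_i=1$, and the point $(v(\zeta)\,dz|_u,\psi(\zeta))\in Y_i$ if $a_i>1$. These points do not depend on the trivialisation of $P$. In an algebraic family one can, \'etale locally on the base, number the zeros and trivialise $P$ to finite order along them. So we obtain a morphism
\begin{equation}\label{sov}
\SoV:\cZ^\circ\longrightarrow Y^\circ .
\end{equation}

\begin{lemma}\label{lem-dense}
$\cZ^\circ$ is dense in $\cZ$.
\end{lemma}

\begin{proof}
Let $(P,\xi)\in\cZ$. Trivialise $P$ and $K$ on a disc $\Delta$ around a zero of $\Pf(\xi)$. Let $c$ be a small $\fh^*$-valued polynomial of degree at most $a=\max a_i$. Since $H\to\Omega$ is a covering, on an annulus near $\partial\Delta$ we have $\xi+c=h_c\xi$ for a unique holomorphic $h_c$ close to $1$. Regluing by $h_c$ deforms $(P,\xi)$ to a pair equal to $\xi+c$ on $\Delta$.

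The map sending $(w,c)$ to $w\in\Delta$ together with the $a$-jet of $\xi+c$ at $w$ is a submersion. In its target, the conditions defining $\cZ^\circ$ fail only in codimension at least two. Since $\dim\Delta=1$, a general $c$ satisfies them everywhere on $\Delta$. We do this at each zero.
\end{proof}

\subsection{Inverse construction}

\begin{proposition}\label{prop-fibre}
Each fibre of \eqref{sov} has finitely many isomorphism classes. If $\Gamma$ is abelian, their number is exactly
\begin{equation}\label{degree}
|\Gamma|^{2g-1}\,\Big|\bigcap_{m_i>0}\Gamma_i\Big|\,\prod_i[\Gamma:\Gamma_i]^{m_i},
\end{equation}
where an empty intersection means $\Gamma$.
\end{proposition}

\begin{proof}
Fix $y\in Y^\circ$, and consider pairs on analytic open subsets of $X$ whose zeros and local invariants are those prescribed by $y$.

\emph{Step 1: local uniqueness.} Such pairs exist locally, and any two are locally isomorphic. At the base points of $y$ this follows from Lemma \ref{lem-det} and Proposition \ref{prop-local}(a). Elsewhere $\xi$ lifts locally along $H\to\Omega$, so it is gauge equivalent to the constant $\xi_0$. These pairs therefore form a gerbe on $X$. If a global pair exists, the isomorphism classes of global pairs are in bijection with $H^1$ of its automorphism sheaf. This is a constructible sheaf of finite groups, so the set is finite.

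\emph{Step 2: counting.} Let $\Gamma$ be abelian. The maps $\sigma_\gamma$ identify the automorphism sheaf of any local pair with the subsheaf $\Gamma_y$ of the constant sheaf $\Gamma$ which has stalk $\Gamma_i$ at the base points of type $i$ and stalk $\Gamma$ elsewhere. The exact sequence
\[
0\to\bigcap_{m_i>0}\Gamma_i\to\Gamma\to\prod_i(\Gamma/\Gamma_i)^{m_i}\to H^1(X,\Gamma_y)\to H^1(X,\Gamma)\to0
\]
shows that $H^1(X,\Gamma_y)$ has order \eqref{degree}.

\emph{Step 3: existence.} Let $x\in X$ be different from the base points. Since $H^2(X\setminus\{x\},\Gamma_y)=0$, there is a pair $(P,\xi)$ on $X\setminus\{x\}$ with the prescribed data. Trivialise $\Lambda$ and $K$ on a small disc $\Delta$ around $x$. The bundle $P$ is trivial on the punctured disc $\Delta^*$, because $H$ is connected. A trivialisation extends $P$ to $X$ and turns $\xi$ into a map $\Delta^*\to\Omega$.

The topological types of bundles lifting $\Lambda$ form a coset of $\pi_1(H)$ in $\pi_1(\widetilde H)$. After changing the trivialisation by a cocharacter of $H$, we may therefore assume that the extended bundle lies in $\Bun_{\Lambda,\bfm}$. Then $f_i(\xi)$ is a section of a line bundle of degree $m_i$ and already has $m_i$ zeros outside $\Delta$. So its winding number around $\partial\Delta$ is zero.

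The winding numbers of the $f_i$ identify $H_1(\Omega,\bZ)$ with $\bZ^I$. Hence the loop $\xi|_{\partial\Delta}$ is null-homologous. As $\Gamma$ is abelian, $\xi$ lifts to a map $\Delta^*\to H$. This lift glues $(P,\xi)$ to the constant pair $\xi_0$ on $\Delta$, giving a global pair with data $y$.
\end{proof}

\subsection{Special loci}

To pass from $\cZ$ to $T^*\cN$, we must control the bundles with infinitesimal automorphisms. We use the standard fact that a section $y\in H^0(\fh_P)$ extends to the first-order deformation $e\in H^1(\fh_P)$ if and only if $[y,e]=0$ in $H^1(\fh_P)$. The same holds for sections of $\fh_P(x)$, with $[y,e]$ taken in $H^1(\fh_P(x))$.

\begin{lemma}\label{lem-borel}
Under the hypotheses of Theorem \ref{thm-main}, $\cZ\cap T^*\cN_{\Lambda,d}$ is dense in $\cZ$.
\end{lemma}

\begin{proof}
Given $\Lambda$, the numbers $m_i$ determine $d$, because the $\chi_i$ span $(\ft')^*$. Let $(P,\xi)$ be a general point of a component of $\cZ$, and put $\fs=H^0(\fh_P)$. We must show that $\fs=0$.

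By \eqref{ses} and Serre duality, the image $W$ of $H^0(\cT)$ in $H^1(\fh_P)$ has codimension $\dim\fs$. Near our point $h^0(\fh_P)$ is constant, so all sections extend in all tangent directions of $\cZ$. Thus $[\fs,W]=0$.

On the other hand, $\fn_P$ is filtered by the line bundles $P_\alpha$, $\alpha>0$, which have negative degree. So $\mathrm{Aut}(P)$ embeds in $T'$, and its identity component is a torus $S$ with Lie algebra $\fs$. The sum of the non-trivial $S$-weight subbundles of $\fh_P$ is filtered by the $P_\alpha$ with $\alpha|_S\ne1$. There are at least $\dim S$ of these, and each has $h^0=0$ and $h^1\ge g$. Hence the $\fs$-invariants in $H^1(\fh_P)$ have codimension at least $g\dim\fs$. Since they contain $W$ and $g\ge2$, we get $\fs=0$.
\end{proof}

The next lemma does not assume that $k$ and $n$ are coprime.

\begin{lemma}\label{lem-gen}
Under the hypotheses of Theorem \ref{thm-sub}, fix $x\in X$. The stack $\cN^{k,n}_{\Lambda,d}$ is non-empty and irreducible, and for its general point $P$ the global sections of $\fh_P^*\otimes K$ span the fibre at $x$.
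\end{lemma}

\begin{proof}
The stack of all $F\subset E$ with the given invariants is a vector bundle stack over the connected stack of $(F,E/F)$ with total determinant $\Lambda$. So it is irreducible. By Serre duality and semicontinuity, it suffices to find one $P$ with $H^0(\fh_P(x))=0$.

Let $P_0$ be given by $F=L_1\oplus\dots\oplus L_k$ and $E=F\oplus L_{k+1}\oplus\dots\oplus L_n$. Here the $L_j$ are general line bundles with product $\Lambda$, whose degrees differ by at most one within each of the two blocks. Then $\fh_{P_0}=(\ft\otimes\mathcal O)\oplus\bigoplus_\alpha\ell_\alpha$, where $\ft$ is the diagonal subalgebra of $\mathfrak{sl}_n$ and $\alpha$ runs over the roots of $\fh$.

Since $s>0$, all $\ell_\alpha$ have degree at most one, and some root of the nilradical has negative degree. Within a block, one of $\ell_{\pm\alpha}$ has degree at most zero. Hence the roots with $\deg\ell_\alpha\le0$ span $\ft^*$.

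Since $g\ge3$ and the $\ell_\alpha$ are general, $H^0(\ell_\alpha(x))=0$. So $H^0(\fh_{P_0}(x))=\ft$. If $\deg\ell_\alpha\le0$, then $H^1(\ell_\alpha(x))\ne0$, and we choose $e_\alpha\in H^1(\ell_\alpha)$ with non-zero image there. Put $e=\sum e_\alpha$. For $0\ne y\in\ft$, the class $[y,e]=\sum\alpha(y)e_\alpha$ is non-zero in $H^1(\fh_{P_0}(x))$. So no non-zero section extends in the direction $e$, and the general member of a one-parameter deformation tangent to $e$ has $H^0(\fh_P(x))=0$.
\end{proof}

\section{The Separation of Variables map is symplectic}\label{s-main}

We now prove the general theorem and deduce the results of the introduction.

\subsection{Comparison of Liouville forms}

\begin{theorem}\label{thm-frob}
Let $H$ be Frobenius and let $X$ have any genus. Suppose that $\Bun_{\Lambda,\bfm}$ is non-empty and all $m_i\ge0$.
\begin{itemize}
\item[(i)] On the dense open substack $\cZ^\circ\subset\cZ$, the map $\SoV:\cZ^\circ\to Y^\circ$ is \'etale with finite fibres, and $\SoV^*\vartheta_Y=\vartheta$.
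\item[(ii)] If $\Gamma$ is abelian, the map is surjective and every fibre has exactly \eqref{degree} isomorphism classes.
\item[(iii)] If $\Pf$ is square-free, the map involves no choices. It extends to an \'etale symplectic morphism to $\prod_i\mathrm{Hilb}^{m_i}(T^*X)$ on the locus in $\cZ$ where $\xi$ avoids the singular points of $\{\Pf=0\}$. Zeros of any multiplicity are allowed there.
\end{itemize}
\end{theorem}

\begin{proof}
Inserting \eqref{local} into \eqref{res} gives $\vartheta=\SoV^*\vartheta_Y$. At a zero with $a_i=1$ we may use any local coordinate and any trivialisation of $\Lambda$ for this computation, by \eqref{vi}. Since $d\vartheta$ is non-degenerate, the differential of $\SoV$ is injective. Source and target are smooth of the same dimension, so $\SoV$ is \'etale. The rest of (i) and (ii) is Lemma \ref{lem-dense} and Proposition \ref{prop-fibre}.

On the locus in (iii), the restriction of $\xi$ to the zero scheme $\mathbf u_i$ of $f_i(\xi)$ takes values in $D_i^\circ$. So $v_i(\xi)$ is a section of $K$ over $\mathbf u_i$, and its graph is a subscheme of $T^*X$ of length $m_i$. This works in families and defines a morphism extending $\SoV$. It pulls back the symplectic form of the Hilbert schemes to $d\vartheta$ on the dense substack $\cZ^\circ$, hence everywhere. It is therefore \'etale, as before.
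\end{proof}

\paragraph{Proof of Theorem \ref{thm-main}.}
Apply Theorem \ref{thm-frob} to $H=T'N$, using Proposition \ref{prop-borel}. All $m_i$ are positive and $\Gamma$ is abelian, so $\cZ^\circ$ is non-empty. By Lemma \ref{lem-borel}, $\cZ^\circ\cap T^*\cN_{\Lambda,d}$ is dense in $\cZ^\circ$. In particular it is non-empty and contains the whole of a general fibre.

The stack of $T$-bundles of degree $d$ lifting $\Lambda$ is connected, and every $B$-bundle degenerates to one induced from $T$. So the smooth stack $\Bun_{\Lambda,\bfm}$ is irreducible, and so are $\cN_{\Lambda,d}$ and $T^*\cN_{\Lambda,d}$. Thus $\SoV$ is a rational map on $T^*\cN_{\Lambda,d}$. Proposition \ref{prop-12} identifies its target and the form $\vartheta_Y$ with those in the statement.

Finally, Lemma \ref{lem-Gi} gives $\Gamma_i=\ker(\alpha_i|_\Gamma)$. The roots in one orbit $i$ agree on $T'$, so $\bigcap_i\Gamma_i=\Gamma\cap Z(G)$. Now \eqref{degree} is the stated degree. \qed

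\paragraph{Proof of Theorem \ref{thm-sub}(i).}
By Proposition \ref{prop-par} there is a single factor $f_i$, with $a_i=1$ and $\Gamma_i=\Gamma=\mu_n$. Formula \eqref{mi} gives the stated value of $m$, and \eqref{degree} equals $n^{2g}$. By Lemma \ref{lem-gen}, the irreducible stack $T^*\cN^{k,n}_{\Lambda,d}$ meets $\cZ$, hence it meets $\cZ^\circ$. The group $H^1(X,\mu_n)$ acts transitively on each fibre, by tensoring with $n$-torsion line bundles. This action preserves $T^*\cN^{k,n}_{\Lambda,d}$, which therefore contains a general fibre entirely. Now apply Theorem \ref{thm-frob}. \qed

\subsection{Varying the abelian part}

Let $G$ be semisimple and $r=\dim A$, so that $r=0$ exactly when $w_0=-1$. Fix $x_0\in X$. Let $\cM_d$ be the stack of $B$-bundles $P$ of degree $d$ with a trivialisation of $P/H$ at $x_0$ and with finite automorphism group. It is an $A$-torsor over an open substack of $\Bun_B$, whose cotangent stack is the symplectic reduction of $T^*\cM_d$ by $A$.

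\begin{corollary}\label{cor-vary}
Assume the hypotheses of Theorem \ref{thm-main}, and let $Y$ be the target appearing there. There is a generically \'etale rational map $T^*\cM_d\dashrightarrow T^*\Jac(X)^r\times Y$ which preserves the Liouville forms and has the degree given in Theorem \ref{thm-main}(ii).
\end{corollary}

\begin{proof}
The $A$-bundles of the given degree with a trivialisation at $x_0$ have a fine moduli space $R\cong\Jac(X)^r$. The map $\cM_d\to R$ is smooth with fibres $\cN_{\Lambda,d}$. Choose a rational trivialisation of the universal bundle on $R\times X$. The maps $\SoV$ for general $\Lambda$ then combine to a rational map $\Phi:T^*\cM_d\dashrightarrow Y$, which factors through the relative cotangent bundle.

By Theorem \ref{thm-main}(iii), the form $\vartheta-\Phi^*\vartheta_Y$ vanishes on the general fibre of $T^*\cM_d\to R$. It is therefore the pull-back of the Liouville form under a unique rational map $\pi:T^*\cM_d\dashrightarrow T^*R$ over $R$. Translation by a local one-form $\omega$ on $R$ preserves $\Phi$ and adds $\omega$ to $\vartheta$, so it adds $\omega$ to $\pi$. Hence $(\pi,\Phi)$ has the same general fibres as $\SoV$.
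\end{proof}

\begin{remark}
Let $(E,\phi)$ be a $G$-Higgs bundle with a reduction $P\in\cN_{\Lambda,d}$. The restriction $\xi$ of $\phi$ to $\fh_P$ is the pull-back of the covector $\phi$ along $\cN_{\Lambda,d}\to\Bun_G$. So on the space of those $(P,\phi)$ with $(P,\xi)\in\cZ^\circ$, the Liouville form of the Hitchin moduli stack pulls back to $\sum v\,du+\sum p\,dq$.
\end{remark}

\subsection{Obstructions to stronger statements}\label{ss-limits}

\paragraph{The Frobenius condition.}
The following proposition, together with Lemma \ref{lem-gen} and Elashvili's theorem, proves Theorem \ref{thm-sub}(ii).

\begin{proposition}
Suppose that $H$ is not Frobenius. Let $P\in\cN$ be such that the global sections of $\fh_P^*\otimes K$ span some fibre. Then every pair $(P,\xi)$ has a non-zero first-order deformation which is trivial locally on $X$.
\end{proposition}

\begin{proof}
The kernel $\mathfrak k$ of $M_\xi$ is a non-zero subbundle of $\fh_P$. The quotient $\mathfrak k^*\otimes K$ of $\fh_P^*\otimes K$ has a non-zero section, so $H^1(\mathfrak k)\ne0$. The exact sequence
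\[
0\to H^1(\mathfrak k)\to\mathbb H^1(\fh_P\to\fh_P^*\otimes K)\to H^0(\operatorname{coker}M_\xi)\to0
\]
identifies $H^1(\mathfrak k)$ with the space of locally trivial deformations.
\end{proof}

\paragraph{The extra variables.}
In Theorem \ref{thm-main} the only locally distinguished points of $X$ are the $\sum m_i$ zeros of $\Pf(\xi)$, while $\dim T^*\cN_{\Lambda,d}=2\sum a_im_i$. A generically \'etale map to a product of symmetric powers of $T^*X$ needs $\sum a_im_i$ distinct base points. These can lie among the zeros only if all $a_i=1$. For simple $G$ this happens exactly in type $C_n$, $n\ge1$. Indeed, in every other type the highest root, which belongs to $\cB$, is one of the $\rho_i$.

\paragraph{Spectral curves.}
In rank two the momentum is an eigenvalue of $\phi(u)$. The next proposition shows that there is in general no such pointwise relation. Its hypothesis holds for the Borel subgroups of simple groups of rank at least two with $w_0=-1$, and for the groups of Theorem \ref{thm-sub}(i) with $2\le k\le n-2$.

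\begin{proposition}
Let $H$ be a Frobenius parabolic subgroup of a simple group $G$. Suppose that every root of $\fg/\fh$ lies in the span of the other roots of $\fg/\fh$. Identify $\fg$ with $\fg^*$, and let $\Psi:\fg\to\fh^*\times\fg/\!\!/G$ be given by restriction and by the invariant polynomials. Then $\Psi$ maps the hypersurface $V_i=\{\phi\mid f_i(\phi|_\fh)=0\}$ dominantly to $D_i\times\fg/\!\!/G$.
\end{proposition}

\begin{proof}
It suffices to show that $\Psi$ is a submersion at some point of $V_i$. The irreducible hypersurface $V_i$ is stable under translation by $\fh^\perp$. It is not $G$-stable, since the conjugates of $\fh^\perp$ span $\fg$. So it is not a component of the discriminant, and its general point is regular semisimple.

Write a regular semisimple element as $\phi=\mathrm{Ad}_b^{-1}x$ with $b\in G$ and $x\in\ft$. Then $\Psi$ fails to be a submersion at $\phi$ exactly when the centraliser of $\phi$ meets $\fh$ non-trivially. This means that $bH\in G/H$ is fixed by a non-trivial subtorus of $T$.

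Only finitely many stabilisers occur for the action of $T$. Each component of the fixed locus of a non-trivial subtorus contains a $T$-fixed point. The tangent weights there span $\ft^*$, so by hypothesis at least two of them are non-trivial on the subtorus. Thus $\Psi$ is a submersion outside codimension two in the regular semisimple locus.
\end{proof}

\appendix

\section{Rationality of the local curve}

The following lemma was used in Proposition \ref{prop-12}(b).

\begin{lemma}\label{lem-rat}
Every smooth projective curve $C$ dominated by $J_i$ is rational.
\end{lemma}

\begin{proof}
Suppose that $C$ has positive genus. The variety $J_i$ is open in $D_i^\circ\times(\fh^*)^{a_i}$. A rational map from this smooth variety to $C$ is a morphism, and is constant on affine spaces. So there is a dominant morphism $D_i^\circ\to C$. It follows that the mixed Hodge structure \cite{De} on $H^1(D_i^\circ,\mathbb Q)$ has a non-zero part of weight one.

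Let $U=\Omega\cup\bigcup_jD_j^\circ$, and consider the Gysin sequence with rational coefficients,
\[
H^2(\Omega)\longrightarrow\bigoplus_jH^1(D_j^\circ)(-1)\longrightarrow H^3(U).
\]
Its middle term has a non-zero part of weight three. We show that both outer terms are pure of weight four, which is a contradiction.

The group $H^2(\Omega)$ embeds in $H^2(H)$. The reductive quotient of $H$ is isogenous to the product of a torus and a semisimple group. So $H^2(H)$ is the second cohomology of a torus, which has weight four. The complement $\Sigma=\fh^*\setminus U$ has codimension at least two. So $H^3(U)\cong H^4_\Sigma(\fh^*)$ is spanned by the classes of the components of $\Sigma$ of codimension two, which have weight four.
\end{proof}

\section{Local automorphism groups in the Borel case}

This appendix supplies the groups entering the degree in Theorem \ref{thm-main}.

\begin{lemma}\label{lem-Gi}
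For $H=T'N$ we have $\Gamma_i=\{\gamma\in\Gamma\mid\alpha_i(\gamma)=1\}$.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma$, and let $G_\gamma$ be the identity component of its centraliser in $G$. Its roots include $\cB$. By (K1), $w_0$ lies in its Weyl group, where it is again the longest element. So the Frobenius group attached to $G_\gamma$ is $H_\gamma=T'N^\gamma$, the centraliser of $\gamma$ in $H$. Write $\fh=\fh_\gamma\oplus\mathfrak m$, where $\gamma$ acts by $-1$ on $\mathfrak m$. The fixed space of $\gamma$ in $\fh^*$ is then $\fh_\gamma^*$, and it contains $\xi_0$.

Consider
\[
V=\{(\gamma',\xi)\in H\times\fh^*\mid\gamma'\text{ is $H$-conjugate to }\gamma,\ \gamma'\xi=\xi\}\cong H\times^{H_\gamma}\fh_\gamma^* .
\]
It is smooth and irreducible. It is closed, because semisimple conjugacy classes are closed. Distinct elements of $\Gamma$ have distinct images in $H/N=T'$, so they are not conjugate. Hence $V$ coincides over $\Omega$ with the graph of $\sigma_\gamma$, and the projection $\pi:V\to\fh^*$ is birational. Consequently $\gamma\in\Gamma_i$ if and only if $\pi$ is \'etale at some point over $D_i$.

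By equivariance it is enough to consider points $(\gamma,\xi)$ with $\xi\in\fh_\gamma^*$. There $M_\xi$ is block diagonal, and $d\pi$ is the map
\[
\mathfrak m\oplus\fh_\gamma^*\to\mathfrak m^*\oplus\fh_\gamma^*,\qquad (x,t)\mapsto M_\xi x+t .
\]
It is invertible exactly when the Pfaffian $\Pf_{\mathfrak m}(\xi)$ of the $\mathfrak m$-block is non-zero. So $\gamma\in\Gamma_i$ if and only if some prime factor of $f_i|_{\fh_\gamma^*}$ does not divide $\Pf_{\mathfrak m}$.

Both polynomials are non-zero at $\xi_0$. They are semi-invariants of $TN^\gamma$, of weights $\chi_i$ and $2\rho-2\rho_\gamma$, where $\rho_\gamma$ is half the sum of the positive roots of $G_\gamma$. Apply Proposition \ref{prop-borel} to $G_\gamma$. The prime semi-invariant attached to the orbit of a simple root $\alpha$ of $G_\gamma$ divides a semi-invariant of weight $\mu$ if and only if $\pair{\mu}{\alpha^\vee}>0$.

Thus $\gamma\in\Gamma_i$ if and only if $G_\gamma$ has a simple root $\alpha$ with $\pair{\rho}{\alpha^\vee}=1$ and $\pair{\rho_i}{\alpha^\vee}>0$. The first condition says that $\alpha$ is simple for $G$, and the second then says that $\alpha\in i$. A simple root of $G$ which is a root of $G_\gamma$ is simple for $G_\gamma$, and the roots in $i$ agree on $T'$. So the condition is $\alpha_i(\gamma)=1$.
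\end{proof}

\end{document}
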